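\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\g}{\gamma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\begin{document}

\title{An elementary proof of the Etingof--Montarani theorem
on symplectic reflection algebras of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give a short proof of the main theorem of Etingof and
Montarani \cite{EM}. It concerns the symplectic reflection algebra
$H_{1,k,c}(\G_N)$ of the group $\G_N=S_N\ltimes\Gamma^N$, for a finite
group $\Gamma\subset SL(2,\C)$. Take a finite dimensional irreducible
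module $Y$ over the rank one algebra $H_{1,c}(\Gamma)$, and an irreducible
$S_N$-module $W$ with rectangular Young diagram. The theorem says that
$M=W\otimes Y^{\otimes N}$, which is a module for $k=0$, deforms uniquely
along an explicit hyperplane of parameters.

We know of two earlier approaches. The proof in \cite{EM}, extended to
induced modules in \cite{Mo}, uses obstruction theory in Hochschild
cohomology. It depends on the PBW theorem, on Van den Bergh duality (whose
hypotheses have to be verified for $H_{1,c}(\Gamma)$), and on the structure
theory of Crawley-Boevey and Holland \cite{CBH}. Gan \cite{Ga} passes to
quivers by the Morita equivalence of \cite{GG}, and obtains the deformation
from reflection functors which he constructs for the purpose; see also
\cite{EGGO}.

The proof below uses none of these tools. We treat the defining relations
as quadratic equations on matrices. The Jacobi identity shows that near $M$
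some of these equations follow from the others, and the others have
surjective differential. The Jacobian criterion then gives all parts of the
theorem. The only information needed about $Y$ comes from Schur's lemma and
one character sum, which is both even and positive.

Several ideas are borrowed. From \cite{EM} we keep the reduction to rank one
by the K\"unneth formula, and the trace computation of the hyperplane. Our
complex is the Koszul complex of \cite[Section 2]{EG} with coefficients in
$\End M$ (see \cite{BCG} for the associated curved algebra), and
Lemma \ref{central} is the Jacobi identity behind the PBW theorem of
\cite{EG}. Discarding equations by means of such an identity is a method of
Kuranishi and of Nijenhuis and Richardson \cite{NR}, and tracelessness of
obstructions is familiar from Mukai's work on sheaves \cite{Mu}. The count
in rank one is a character version of Crawley-Boevey's formula for
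$\dim\mathrm{Ext}^1$ (\cite[Lemma 1]{CB}, \cite[Proposition 2.6]{CBK}),
combined with McKay's observation that $2-\tr_{\C^2}(\g)>0$ for $\g\ne1$.
We prove each of these steps in the form in which we use it.

\section{Preliminaries}

\subsection{The algebra of a wreath product}

Let $(L,\omega_L)$ be a symplectic plane with basis $x,y$, where
$\omega_L(x,y)=1$, and let $\Gamma\subset SL(L)$ be finite. Fix $N\ge2$.
The group $\G_N=S_N\ltimes\Gamma^N$ acts on $V=L^{\oplus N}$ and preserves
the form $\omega=\omega_L^{\oplus N}$. A subscript $i$ on a vector of $L$
or an element of $\Gamma$ places it in the $i$-th factor.

The set $\cS$ of symplectic reflections, that is, of elements $s$ whose
fixed space $V^s$ has codimension two, consists of the
$s_{ij}\g_i\g_j^{-1}$ and of the $\g_i$ with $\g\ne1$. Here $s_{ij}$ is a
transposition. We write a class function $p\in C(\cS)$ as $p=(k,c)$, where
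$k$ is its value on reflections of the first kind and $c_\g=p(\g_i)$. Let
$\omega_s$ be the 2-form with radical $V^s$ which agrees with $\omega$ on
$(1-s)V$.

\begin{defi}[\cite{EG}]
The algebra $H_p=H_{1,k,c}(\G_N)$ is the quotient of the smash product
$\G_N\sharp TV$ by the relations
$$
[u,v]=\kappa_p(u,v):=\omega(u,v)+\sum_{s\in\cS}p(s)\,\omega_s(u,v)\,s,
\qquad u,v\in V.
$$
\end{defi}

For an involution $s$ we have $\omega_s(u,v)=\frac12\omega(u,v-sv)$, and
reflections that fix $x_1$ contribute nothing to $\kappa_p(x_1,y_1)$. Hence
\begin{equation}\label{R1}
\kappa_p(x_1,y_1)=1+\frac k2\sum_{j\ne1}\sum_{\g\in\Gamma}
s_{1j}\g_1\g_j^{-1}+\sum_{\g\ne1}c_\g\g_1 .
\end{equation}
For $N=1$ the same definition gives the algebra $H_{1,c}(\Gamma)$, with the
single relation $[x,y]=1+\sum_{\g\ne1}c_\g\g$. Setting $k=0$ in rank $N$
gives $S_N\sharp H_{1,c}(\Gamma)^{\otimes N}$.

\subsection{Rectangular Young diagrams}\label{young}

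Let $S_{N-1}\subset S_N$ be the stabilizer of $1$, and put
$J=s_{12}+\dots+s_{1N}$. We need the branching rule and the eigenvalues of
$J$, both classical (see \cite{OV}). The restriction of an irreducible
$S_N$-module $W$ to $S_{N-1}$ has one irreducible summand for each corner
of its Young diagram. On that summand $J$ acts by the content of the corner
(column number minus row number).

Different corners have different contents, so $J$ is scalar on $W$ only for
a rectangle. For a rectangle of height $l$ and width $m$, the module $W$
stays irreducible over $S_{N-1}$, and $J$ acts by $m-l$.

\section{The main theorem}

Fix any $c_0$ and any finite dimensional irreducible
$H_{1,c_0}(\Gamma)$-module $Y$. Let $\chi_Y$ be its character as a
$\Gamma$-module, and put $p_0=(0,c_0)$. For an irreducible $S_N$-module $W$,
consider the $\G_N$-module $M=W\otimes Y^{\otimes N}$, with $S_N$ acting on
$W$ and permuting the copies of $Y$. Letting $x_i,y_i$ act on the $i$-th
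copy of $Y$ makes it an $H_{p_0}$-module $M_{c_0}$. This module is
irreducible: by Burnside's theorem the image of $H_{p_0}$ contains
$1\otimes\End(Y^{\otimes N})$, and therefore also $\End W\otimes1$.

Suppose that the diagram of $W$ is a rectangle of height $l$ and width $m$.
Define $\cH\subset C(\cS)$ by the equation
\begin{equation}\label{hyp}
h(k,c):=\dim Y+\frac k2|\Gamma|(m-l)+\sum_{\g\ne1}c_\g\chi_Y(\g)=0 .
\end{equation}
The trace of the rank one relation on $Y$ gives $h(p_0)=0$. It follows that
\begin{equation}\label{nonzero}
\chi_Y(\g)\ne0\quad\text{for some }\g\ne1,
\end{equation}
and that $\cH$ is a hyperplane through $p_0$.

Let $\widetilde X$ be the variety of pairs consisting of a parameter $p$
and an irreducible $H_p$-module structure on $M$ extending the action of
$\G_N$. The reductive group $G=\mathrm{Aut}_{\G_N}(M)/\C^*$ acts on it
freely, and as in \cite{EM} the moduli space is $X=\widetilde X/G$. We use
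the standard fact that $\pi:\widetilde X\to X$ is a principal $G$-bundle:
irreducible modules have closed orbits, and an affine quotient by a
reductive group is a principal bundle over the locus of closed orbits with
trivial stabilizer \cite{Lu}. Let $f:X\to C(\cS)$ record the parameter.

Finally, let $R$ be a complete local Noetherian $\C$-algebra with residue
field $\C$, and let $p\in C(\cS)\otimes R$ reduce to $p_0$. A
\emph{deformation of $M_{c_0}$ with parameter $p$} is a module over the
$R$-algebra $H_p$, free of finite rank over $R$, whose reduction is
identified with $M_{c_0}$. As a $\G_N$-module it may be taken to be
$M\otimes R$: lift the identification to an $R$-linear map, average over
$\G_N$, and apply Nakayama's lemma.

\begin{thm}[{\cite[Theorem 3.1]{EM}}]\label{mainth}
Let the diagram of $W$ be a rectangle.

(i) A deformation of $M_{c_0}$ with parameter $p$ exists if and only if
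$h(p)=0$, and it is then unique up to isomorphism. Thus $M_{c_0}$ has a
unique formal deformation along $\cH$, and deforms in no other direction.

(ii) The image of $f$ lies in $\cH$, and $f:X\to\cH$ is \'etale at
$M_{c_0}$. The formal neighborhood of $M_{c_0}$ in $X$ gives the
deformation in (i).

(iii) For all $(k,c)$ in a nonempty Zariski open subset of $\cH$, the
$\G_N$-module $M$ extends to an irreducible $H_{1,k,c}(\G_N)$-module.
\end{thm}

The hypothesis on $W$ is necessary if $k$ is to vary. This was shown in
\cite{EM} for $\dim Y=1$, and by Gan \cite{Ga} for formal deformations in
general. Our computation of $\cH$ yields the following first order version,
which is not used in the proof of the theorem.

\begin{prop}\label{converse}
Let $W$ be any irreducible $S_N$-module. If $M_{c_0}$ has a deformation
over $\C[\varepsilon]/(\varepsilon^2)$ with $k\ne0$, then the diagram of
$W$ is a rectangle.
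\end{prop}

\section{Proof of Theorem \ref{mainth}}

\subsection{Deformation theory}

Consider the finite dimensional graded algebra
$$
A=\bigoplus_qA^q,\qquad A^q=(\Lambda^qV^*\otimes\End M)^{\G_N},
$$
with graded commutator $[\ ,\ ]$. An element of $A^1$ is an equivariant
linear map $V\to\End M$. For $a,a'\in A^1$ we have
\begin{equation}\label{square}
a^2(u,v)=[a(u),a(v)],\qquad [a,a'](u,v)=[a(u),a'(v)]+[a'(u),a(v)].
\end{equation}
We regard $\kappa_p$ as an element of $A^2$. The $H_p$-module structures on
$M$ extending the action of $\G_N$ are then the solutions $a\in A^1$ of
$$
F(a,p):=a^2-\kappa_p=0 .
$$
Let $Z\subset A^1\times C(\cS)$ be the subscheme defined by this equation,
and let $z_0=(a_0,p_0)\in Z$ be the point given by $M_{c_0}$.

\begin{lem}\label{central}
The element $\kappa_p$ is central in $A$. Consequently $[a,F(a,p)]=0$ for
all $a\in A^1$ and $p\in C(\cS)$.
\end{lem}

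\begin{proof}
Clearly $\omega\otimes1$ is central. Let $s\in\cS$. The linear forms
vanishing on $V^s$ make up a plane, and $\omega_s$ spans its exterior
square. This plane contains $s^{-1}\xi-\xi$ for every $\xi\in V^*$, so
$\omega_s\wedge s^{-1}\alpha=\omega_s\wedge\alpha$ for every
$\alpha\in\Lambda V^*$. If $\varphi=\sum\alpha_i\otimes T_i$ lies in $A$,
its invariance gives $\sum\alpha_i\otimes sT_i=\sum s^{-1}\alpha_i\otimes T_is$.
Hence
$$
(\omega_s\otimes s)\,\varphi
=\sum(\omega_s\wedge s^{-1}\alpha_i)\otimes T_is
=\sum(\omega_s\wedge\alpha_i)\otimes T_is
=\varphi\,(\omega_s\otimes s).
$$
The second assertion follows because $a$ commutes with $a^2$.
\end{proof}

In particular the derivation $d=[a_0,\,\cdot\,]$ satisfies
$d^2=[\kappa_{p_0},\,\cdot\,]=0$, so $A$ is a complex. Define
$$
\tau:A^2\to\C,\qquad \tau(\varphi)=\tr_M\,\varphi(x_1,y_1).
$$
By (\ref{square}), $\tau$ vanishes on $dA^1$ and on the square of every
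element of $A^1$. Let $P\subset C(\cS)$ be the affine subspace defined by
$\tau(\kappa_p)=0$. Since $\tau(F(a,p))=-\tau(\kappa_p)$, the scheme $Z$ is
contained in $A^1\times P$.

\begin{prop}\label{smooth}
Suppose that $\tau:H^2(A)\to\C$ is injective. Then the projection $Z\to P$
is smooth at $z_0$, with relative tangent space $\Ker(d:A^1\to A^2)$.
\end{prop}

\begin{proof}
On $A^1\times P$ the map $F$ takes values in $\Ker\tau$. Choose a
decomposition $\Ker\tau=dA^1\oplus E$, and write $F=F_1+F_2$ accordingly.
By hypothesis every cocycle in $\Ker\tau$ lies in $dA^1$. So the linear map
$[a,\,\cdot\,]:E\to A^3$ is injective for $a=a_0$. By Cramer's rule it has
a left inverse $\sigma_a$ which is regular in $a$ on a Zariski neighborhood
of $a_0$. There Lemma \ref{central} gives
$$
F_2=-\sigma_a\big([a,F_1]\big).
$$
Thus near $z_0$ the subscheme $Z\subset A^1\times P$ is defined by $F_1=0$
alone. The derivative of $F_1$ with respect to $a$ at $z_0$ is
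$d:A^1\to dA^1$, which is surjective. The Jacobian criterion gives the
result.
\end{proof}

\subsection{Cohomology in rank one}

The same construction with $\Gamma,L,Y$ in place of $\G_N,V,M$ gives a
complex
$$
B^0\stackrel{d}{\longrightarrow}B^1\stackrel{d}{\longrightarrow}B^2,
\qquad B^q=(\Lambda^qL^*\otimes\End Y)^\Gamma .
$$
Here $d=[b_0,\,\cdot\,]$, where $b_0\in B^1$ is the action of $L$ on $Y$.
The functional $\tau(\varphi)=\tr_Y\,\varphi(x,y)$ on $B^2$ again vanishes
on $dB^1$.

\begin{prop}\label{rankone}
We have $H^1(B)=0$. The spaces $H^0(B)$ and $H^2(B)$ are lines, spanned by
the classes of $1$ and $\omega_L\otimes1$.
\end{prop}

\begin{proof}
Schur's lemma gives $H^0(B)=\C$. The pairing
$\langle\varphi,\psi\rangle=\tau(\varphi\psi)$ between $B^q$ and $B^{2-q}$
is nondegenerate, being the restriction to $\Gamma$-invariants of a
nondegenerate invariant pairing. For $\varphi\in B^0$ and $b\in B^1$, the
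equality $\tau(d(\varphi b))=0$ says that
$\langle d\varphi,b\rangle=-\langle\varphi,db\rangle$. So $H^2(B)$ is dual
to $H^0(B)$, and it is spanned by $\omega_L\otimes1$ because
$\tau(\omega_L\otimes1)\ne0$.

Now compute the Euler characteristic of $B$, using $\dim B^2=\dim B^0$:
$$
2-\dim H^1(B)=2\dim B^0-\dim B^1
=\frac1{|\Gamma|}\sum_{\g\in\Gamma}\big(2-\tr_L(\g)\big)\,|\chi_Y(\g)|^2 .
$$
The middle expression is even, because the pairing on $B^1$ is
nondegenerate and skew-symmetric. The right side is positive by
(\ref{nonzero}), because $\tr_L(\g)=\zeta+\zeta^{-1}<2$ for $\g\ne1$, where
$\zeta\ne1$ is a root of unity. Hence $\dim H^1(B)$ is even and less than
$2$, so it is zero.
\end{proof}

\subsection{Cohomology in rank $N$}

\begin{prop}\label{rankN}
We have $H^1(A)=0$. If the diagram of $W$ is a rectangle, then
$\tau:H^2(A)\to\C$ is an isomorphism.
\end{prop}

\begin{proof}
Write $\Lambda V^*=(\Lambda L^*)^{\otimes N}$ and
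$\End M=\End W\otimes(\End Y)^{\otimes N}$. Taking invariants first under
$\Gamma^N$ and then under $S_N$, we get
$$
A=(\End W\otimes B^{\otimes N})^{S_N},
$$
where $B^{\otimes N}$ is the graded tensor product of algebras. The element
$a_0$ is the sum of $N$ copies of $b_0$, one in each factor, so $d$ is the
usual differential of a tensor product of complexes.

By Proposition \ref{rankone} and the K\"unneth formula for complexes of
vector spaces, $H^1(B^{\otimes N})=0$ and $H^2(B^{\otimes N})=\C^N$. A basis
of the latter is given by the $N$ copies of $\omega_L\otimes1$, and $S_N$
permutes this basis. Taking $S_N$-invariants is exact, so $H^1(A)=0$ and
$$
H^2(A)=(\End W\otimes\C^N)^{S_N}=(\End W)^{S_{N-1}}.
$$
For a rectangle this space is a line, by Section \ref{young}. The
functional $\tau$ is nonzero on it, since the cocycle $\omega\otimes1$ has
$\tau(\omega\otimes1)=\dim M$.
\end{proof}

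\subsection{The trace condition and the end of the proof}

Let $T:\End M\to\End W$ be the partial trace over $Y^{\otimes N}$. On
$Y^{\otimes N}$ the element $\g_1$ has trace $(\dim Y)^{N-1}\chi_Y(\g)$. The
element $s_{1j}\g_1\g_j^{-1}=\g_js_{1j}\g_j^{-1}$ is conjugate to a flip of
two factors, so it has trace $(\dim Y)^{N-1}$. Therefore (\ref{R1}) gives
\begin{equation}\label{partial}
T\big(\kappa_p(x_1,y_1)\big)=(\dim Y)^{N-1}
\Big(\dim Y+\frac k2|\Gamma|\,J+\sum_{\g\ne1}c_\g\chi_Y(\g)\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainth}]
Since $J$ acts on $W$ by $m-l$, formula (\ref{partial}) shows that
$\tau(\kappa_p)=\dim W\,(\dim Y)^{N-1}h(p)$. Thus $P=\cH$, and $f$ maps $X$
to $\cH$. By Propositions \ref{smooth} and \ref{rankN}, the map $Z\to\cH$
is smooth at $z_0$, with relative tangent space $dA^0$. In particular $Z$
is reduced near $z_0$. As irreducibility is an open condition, $Z$
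coincides with $\widetilde X$ near $z_0$.

The space $dA^0$ is also the tangent space to the $G$-orbit of $z_0$. Since
$\pi$ is a principal bundle, $X$ is smooth at $M_{c_0}$, with tangent space
$T_{z_0}Z/dA^0$. The differential of $f$ maps this space isomorphically onto
$T_{p_0}\cH$. So $f$ is \'etale at $M_{c_0}$. Its image then contains a
Zariski neighborhood of $p_0$ in $\cH$, which proves (iii).

Deformations of $M_{c_0}$ over $R$ are given by the $R$-points of $Z$
reducing to $z_0$. Two of them are isomorphic exactly when they differ by
an element of $G(R)$ reducing to $1$. Since $\pi$ is a principal bundle and
$R$ is complete, the isomorphism classes are the $R$-points of $X$ reducing
to $M_{c_0}$. The \'etale map $f$ takes these bijectively to the $R$-points
of $\cH$ reducing to $p_0$. This proves (i). Taking for $R$ the completed
local ring of $\cH$ at $p_0$ gives the last assertion of (ii).
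\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
Let $V$ act by $a=a_0+\varepsilon a'$. The operators $a_0(x_1)$ and
$a_0(y_1)$ lie in $1\otimes\End(Y^{\otimes N})$, so $T$ kills every
commutator with either of them. As $\varepsilon^2=0$, it follows that
$T([a(x_1),a(y_1)])=0$. Hence the right side of (\ref{partial}) vanishes.
Since $k$ is a nonzero multiple of $\varepsilon$, the coefficient of
$\varepsilon$ shows that $J$ is scalar on $W$. By Section \ref{young}, the
diagram is a rectangle.
\end{proof}

\end{document}
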